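\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint,geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\EE}{\mathcal E}
\newcommand{\pom}{{\partial\Omega}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[A Wiener type criterion for the Rellich inequality]
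{A Wiener type criterion for the one-sided Rellich inequality in arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^{n+1}$, $n\geq2$, be any bounded open set, and let $u_f$ be the harmonic function in $\Omega$ with Lipschitz boundary data $f$. We give a necessary and sufficient geometric condition for the estimate
\[
\Vert\partial_\nu u_f\Vert_{\MM}\lesssim \Lip(f)\,r^n,\quad\mbox{for all $f$ supported in a ball of radius $r$.}
\]
No Ahlfors regularity, capacity density, corkscrew or connectivity hypothesis is made. The condition says that, away from a Carleson family of Lipschitz graphs, a Wiener type sum formed with the capacity of $\Omega^c$ and the volume of $\Omega$ obeys a Carleson bound. It follows that the estimate is preserved by unions, intersections and bi-Lipschitz maps. For corkscrew domains with Ahlfors regular boundary the condition is uniform rectifiability.

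We also prove a free boundary theorem with no quantitative hypothesis: if $\partial_\nu u_f$ is a finite measure for each Lipschitz $f$, then the set of points at which $\Omega^c$ is dense in capacity and $\Omega$ is dense in volume, along a common sequence of scales, is $n$-rectifiable.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the endpoint one-sided Rellich inequality in open sets about which nothing is assumed. Gallegos \cite{Ga} proved that a bounded corkscrew domain $\Omega\subset\R^{n+1}$ with uniformly $n$-rectifiable boundary satisfies
\begin{equation}\label{eq:Ga}
\Vert\partial_\nu u_f\Vert_{\MM}\lesssim\Vert\nabla_Hf\Vert_{L^1(\pom)},\quad\mbox{for all $f\in\Lip(\pom)$},
\end{equation}
where $\nabla_Hf$ is a Haj{\l}asz gradient of $f$. He also showed that, among corkscrew domains with $n$-Ahlfors regular boundary, \eqref{eq:Ga} forces the weak-no-boxes condition. That condition is equivalent to uniform rectifiability when $n=1$, and is strictly weaker when $n\geq2$.

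Unlike its $L^p$ relatives, \eqref{eq:Ga} needs no connectivity. It does not really need a surface measure either. By the atomic decomposition of \cite{GaMT} it reduces to Lipschitz data supported in a ball, and in that form it makes sense in every open set. One can therefore ask for it the question that Wiener answered for continuity at the boundary: in exactly which open sets does it hold?

We answer this question for $n\geq2$. The answer cannot be stated in terms of rectifiability and Hausdorff measure alone. The inequality tolerates boundaries that lie in no Ahlfors regular set of dimension $n$, and whether it does so is decided by capacity.

\subsection{Definitions}
Throughout, $n\geq2$, $d=n+1$, $\Omega\subset\R^d$ is a bounded open set and $K=\R^d\setminus\Omega$. For $f$ Lipschitz in $\R^d$, $u_f$ is the function that is harmonic in $\Omega$, equals $f$ on $K$, and satisfies $u_f-f\in W^{1,2}_0(\Omega)$. Its \textit{weak normal derivative} is given by
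\[
\langle\partial_\nu u_f,g\rangle=\int_\Omega\nabla u_f\cdot\nabla g,\qquad g\in C_c^\infty(\R^d),
\]
and $\Vert\partial_\nu u_f\Vert_\MM$ is the supremum of this quantity over $|g|\leq1$. We say that $\Omega$ satisfies the \textit{Rellich inequality} if there is $C$ such that
\begin{equation}\label{eq:R}
\Vert\partial_\nu u_f\Vert_\MM\leq C\Lip(f)\,r^n
\end{equation}
for every Lipschitz function $f$ supported in a ball of any radius $r$.

All cubes are half-open dyadic cubes of $\R^d$. A cube $Q$ has center $x_Q$ and side length $\ell(Q)$. We put $B_Q=B(x_Q,\diam Q)$ and $F_Q=\overline{B_Q}\setminus\Omega$. With $\Capa$ the Newtonian capacity, let
\[
\theta(Q)=\frac{\Capa(F_Q)}{\ell(Q)^{n-1}},\qquad v(Q)=\frac{|B_Q\cap\Omega|}{\ell(Q)^{n+1}},\qquad w(Q)=\min\{\theta(Q),v(Q)\}.
\]
Thus $w(Q)\lesssim1$, and $w(Q)=0$ unless $\overline{B_Q}$ meets $\pom$.

For $L\geq1$, an \textit{$L$-piece} is a pair $(\Gamma,s)$, where $\Gamma$ is a non-empty compact subset of a rotated graph of an $L$-Lipschitz function $\R^n\to\R$, $s>0$ and $\diam\Gamma\leq s$. We write $\widetilde\Gamma$ for the whole graph. A cube $Q$ \textit{adheres} to the piece if
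\[
\ell(Q)\leq s\quad\mbox{and}\quad\dist(Q,\Gamma)\leq L\,\ell(Q).
\]
Given a family of pieces, a cube is \textit{free} if it adheres to none of them.

\begin{definition}
$\Omega$ satisfies the \textit{Wiener--Carleson condition} if there are $L,C\geq1$ such that for every cube $R$ there is a countable family of $L$-pieces $(\Gamma_j,s_j)$ with
\begin{equation}\label{eq:WC}
\sum_js_j^n+\sum_{Q\subset R,\ Q\text{ free}}w(Q)\,\ell(Q)^n\leq C\,\ell(R)^n.
\end{equation}
\end{definition}

The \textit{capacitary boundary} $\partial_c\Omega$ is the set of points $x$ such that
\[
\limsup_{t\to0}\ \min\left\{\frac{\Capa(\overline{B(x,t)}\setminus\Omega)}{t^{n-1}},\ \frac{|B(x,t)\cap\Omega|}{t^{n+1}}\right\}>0.
\]
It contains the measure theoretic boundary of $\Omega$, and it also records slits and other sets of zero volume. For a corkscrew domain with the capacity density condition it is all of $\pom$. A set is \textit{$n$-rectifiable} if countably many Lipschitz graphs cover $\HH^n$-almost all of it. For Ahlfors regularity, uniform rectifiability and the corkscrew condition we use the definitions in \cite{Ga}.

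\subsection{Main results}

\begin{theorem}\label{thm:main}
A bounded open set $\Omega\subset\R^{n+1}$, $n\geq2$, satisfies the Rellich inequality \eqref{eq:R} if and only if it satisfies the Wiener--Carleson condition. The constants in each condition depend only on $n$ and on those in the other.
\end{theorem}

\begin{remark}\label{rem:holes}
Remove from $B(0,1)$ the closed balls of radius $\varrho\leq h/4$ centered at the points of $h\mathbb Z^{n+1}\cap B(0,1/2)$. By Theorem \ref{thm:main}, the constant in \eqref{eq:R} stays bounded as $h\to0$ exactly when $\varrho^{n-1}\lesssim h^{n+1}$; see Section \ref{sec:cor}. This is the critical size of Cioranescu and Murat \cite{CM}. The surface area stays bounded in the larger range $\varrho^n\lesssim h^{n+1}$, and in no range do the boundaries lie in $n$-Ahlfors regular sets with uniform constants.
\end{remark}

Without any uniformity we still obtain the structure of the boundary.

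\begin{theorem}\label{thm:rect}
Let $\Omega\subset\R^{n+1}$, $n\geq2$, be a bounded open set. If $\partial_\nu u_f$ is a finite measure for every Lipschitz function $f$, then $\partial_c\Omega$ is $n$-rectifiable.
\end{theorem}

It is not assumed here that $\pom$ has finite or $\sigma$-finite $\HH^n$ measure.

The operations in the next corollary do not preserve harmonic functions, but they are easy to follow in \eqref{eq:WC}.

\begin{corollary}\label{cor:inv}
If $\Omega_1$ and $\Omega_2$ satisfy the Rellich inequality, then so do $\Omega_1\cup\Omega_2$, $\Omega_1\cap\Omega_2$ and $\Phi(\Omega_1)$, for every bi-Lipschitz homeomorphism $\Phi$ of $\R^{n+1}$.
\end{corollary}

In the setting of \cite{Ga}, Theorem \ref{thm:main} specializes as follows.

\begin{corollary}\label{cor:UR}
Let $\Omega\subset\R^{n+1}$, $n\geq2$, be a bounded corkscrew domain with $n$-Ahlfors regular boundary. If \eqref{eq:Ga} holds, then $\pom$ is uniformly $n$-rectifiable.
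\end{corollary}

Our proofs use that the fundamental solution decays at infinity, and we make no claim about arbitrary open sets in the plane.

\subsection{Historical remarks}
Rellich identities were brought to boundary value problems in Lipschitz domains by Jerison and Kenig \cite{JK} and Verchota \cite{V}. Mourgoglou and Tolsa \cite{MT} proved one-sided $L^p$ inequalities in corkscrew domains with uniformly rectifiable boundary in which the dual Dirichlet problem is solvable. The endpoint \eqref{eq:Ga} comes from \cite{Ga}, where its failure is linked to the weak approximation of Lipschitz functions by affine functions (WALA) of David and Semmes \cite{DS2}. Merlo \cite{Me} has since proved that the WALA implies uniform rectifiability. We do not use that result.

For corkscrew domains with Ahlfors regular boundary, Hofmann, Martell and Mayboroda \cite{HMM} and Garnett, Mourgoglou and Tolsa \cite{GMT} showed that uniform rectifiability is equivalent to Carleson measure estimates for bounded harmonic functions; see also \cite{AGMT}. The closest results without Ahlfors regularity are due to Garnett \cite{Gar}, who characterized those estimates under the corkscrew and capacity density conditions, and to Azzam \cite{Az}, who related harmonic measure to the traveling salesman theorem for lower content regular boundaries. In both cases the boundary is assumed to be thick at every point and scale. A qualitative precedent for Theorem \ref{thm:rect} is the rectifiability of absolutely continuous harmonic measure \cite{7}.

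Several ideas below have earlier sources. Replacing the data by harmonic functions in Lipschitz subdomains is the method of \cite{MT,Ga}. Sums with random signs are used in \cite{Ga} and \cite{GMT}. Selecting cubes of low harmonic measure, so as to obtain disjoint sets that carry harmonic measure, comes from \cite{GMT}. The estimate of $\int G|\nabla^2G|^2$ for a Green function $G$ is used by Lewis and Vogel \cite{LV} and in \cite{HLMN}. Building graphs from cones goes back to David and Jerison \cite{DJ}.

\subsection{Strategy of the proofs}
For the sufficiency in Theorem \ref{thm:main} we split $f$ into one Lipschitz function for each piece and one smooth bump for each free cube. A bump at $Q$ contributes at most $w(Q)\ell(Q)^n$. The function attached to a piece is handled by the regularity problem on the two sides of its graph.

The necessity has three steps. First, we place a charge at each cube with $w(Q)\geq\epsilon$ that has received little harmonic measure from earlier charges. A stopped random sum over $k$ layers of such cubes has Lipschitz constant about $\sqrt k$, while its normal derivative grows linearly in $k$. Hence the charges satisfy a Carleson condition. Second, we smooth their Green potential to a positive Lipschitz function $V$ with integrable Laplacian, and follow $V$ downhill until its gradient changes. This produces Lipschitz graphs directly, each of which uses up a definite part of the finite measure $(|\Delta V|+V|\nabla^2V|^2)\,dx$. No singular integrals and no lower bound on the size of the boundary are needed. Third, the cubes with $w(Q)<\epsilon$ are summed by geometric series. Theorem \ref{thm:rect} follows from the first two steps.

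\section{Preliminaries}

\textbf{Notation:} We fix a radial $\phi\in C_c^\infty(B(0,1))$ with $\phi\geq0$, $\int\phi=1$ and $\phi>0$ on $\overline{B(0,1/2)}$, and put $\phi_t=t^{-d}\phi(\cdot/t)$. The fundamental solution is $\EE(x)=c_n|x|^{1-n}$, with $-\Delta\EE=\delta_0$. By the mean value property, $\EE*(\phi_s-\phi_t)$ is supported in $B(0,\max(s,t))$. If $P\subset Q$ are cubes and $\lambda\geq1$, then $\lambda B_P\subset\lambda B_Q$.

\subsection{Capacity}
We use classical potential theory as in \cite{AG,HKM}. A compact set $F$ has an equilibrium measure $e_F$ of mass $\Capa(F)$. Its potential $p_F=\EE*e_F$ is at most $1$, and equals $1$ quasi-everywhere (q.e.) on $F$. If $F\subset\overline B$ and $B$ has radius $r$, then Fubini's theorem gives
\begin{equation}\label{eq:cap}
|F|\leq\int_Bp_F\lesssim r^2\Capa(F),\qquad\int_B|\nabla p_F|\lesssim r\Capa(F).
\end{equation}
Let $q_F\in W^{1,2}_0(2B)$ be the equilibrium potential of $F$ relative to $2B$, extended by zero. It is the Green potential in $2B$ of a measure on $F$ of mass at least $\Capa(F)$. The formulas for the Green function and the Poisson kernel of a ball give
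\begin{equation}\label{eq:rel}
q_F\gtrsim r^{1-n}\Capa(F)\ \mbox{ in $B$},\qquad(\Delta q_F)|_{\partial(2B)}\gtrsim r^{-n}\Capa(F)\,\HH^n|_{\partial(2B)}.
\end{equation}

A \textit{tree} with top $W$ is a family of subcubes of $W$ that contains, with each of its cubes $Q$, all the cubes between $Q$ and $W$.

\begin{lemma}\label{lem:tree}
There is $\epsilon_0=\epsilon_0(n)>0$ such that, if $\theta<\epsilon_0$ on a tree with top $W$, then the sum of $\theta(Q)\ell(Q)^n$ over the tree is at most $C_n\theta(W)\ell(W)^n$.
\end{lemma}

\begin{proof}
Let $J$ be an integer to be fixed. Suppose $\theta(Q)<\epsilon_0$, $P\subset Q$ and $\ell(P)=2^{-i}\ell(Q)$ with $i\leq J$. Write $e=e_{F_Q}$. On $\overline{B_P}$, the potential of the part of $e$ outside $2B_P$ is at most $C\epsilon_02^{J(n-1)}\leq1/2$, if $\epsilon_0$ is small in terms of $J$. So $\EE*(e|_{2B_P})\geq1/2$ q.e.\ on $F_P$. Integrating against $e_{F_P}$ gives $\Capa(F_P)\leq2e(2B_P)$. Summing over $P$, we get
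\[
\sum_{P\subset Q,\ \ell(P)=2^{-i}\ell(Q)}\theta(P)\ell(P)^n\leq C_n'\,2^{-i}\,\theta(Q)\ell(Q)^n.
\]
Choose $J$ with $C_n'2^{-J}\leq1/2$ and iterate along the generations that are multiples of $J$.
\end{proof}

\subsection{Green potentials}
Let $\mu\geq0$ be a bounded function that vanishes on $K$; we also regard it as a measure. Let $G\mu\in W^{1,2}_0(\Omega)$ solve $-\Delta G\mu=\mu$ in $\Omega$, and extend it by zero. By the maximum principle, $g\mapsto\int\mu u_g$ is a positive measure $\widehat\mu$ of mass $\int\mu$. For $g\in C_c^\infty(\R^d)$ we have $\int\nabla G\mu\cdot\nabla g=\int\nabla G\mu\cdot\nabla(g-u_g)=\int\mu(g-u_g)$. That is,
\begin{equation}\label{eq:bal}
\Delta G\mu=\widehat\mu-\mu\quad\mbox{in $\R^d$}.
\end{equation}
Testing with a cutoff function gives, for every cube $Q$,
\begin{equation}\label{eq:low}
\widehat\mu(3B_Q)\leq\mu(4B_Q)+C\ell(Q)^{-2}\int_{4B_Q}G\mu.
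\end{equation}

\subsection{Splitting the normal derivative}
For $f,g\in C_c^\infty(\R^d)$ put
\[
T(f,g)=-\int_\Omega u_g\,\Delta f.
\]
For fixed $f$ this is a finite signed measure acting on $g$, so we may also apply it to bounded Borel functions. Since $u_f-f$ and $u_g-g$ belong to $W^{1,2}_0(\Omega)$,
\begin{equation}\label{eq:split}
\langle\partial_\nu u_f,g\rangle=\int_\Omega\nabla f\cdot\nabla u_g=\int_\Omega\dv(g\nabla f)+T(f,g).
\end{equation}
For an open ball $B$ of radius $r$, let $\mathcal R(B)$ and $\mathcal T(B)$ be the suprema of $\Vert\partial_\nu u_f\Vert_\MM$ and $\Vert T(f,\cdot)\Vert_\MM$ over $f\in C_c^\infty(B)$ with $\Lip(f)\leq1$. Let $\Per(B)$ be the perimeter of $\Omega$ in $B$. By mollification, \eqref{eq:R} is equivalent to $\mathcal R(B)\lesssim r^n$ for all $B$.

\begin{lemma}\label{lem:split}
We have $\mathcal R(B)\leq\Per(B)+\mathcal T(B)$, $\ \mathcal T(B)\leq\Per(B)+\mathcal R(B)$ and $\Per(B)\lesssim\mathcal R(2B)+r^n$.
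\end{lemma}

\begin{proof}
The first two bounds follow from \eqref{eq:split}. For the third, take $f\in C_c^\infty(2B)$ with $\nabla f=e_i$ in $B$ and $|\nabla f|+r|\nabla^2f|\lesssim1$. For $g\in C_c^\infty(B)$ with $|g|\leq1$, \eqref{eq:split} gives $|\int_\Omega\partial_ig|\lesssim\mathcal R(2B)+\Vert\Delta f\Vert_{L^1}\lesssim\mathcal R(2B)+r^n$.
\end{proof}

\subsection{The regularity problem in Lipschitz domains}
We denote by $N$ the nontangential maximal operator, with any fixed aperture.

\begin{theorem}[\cite{JK,V}]\label{thm:JK}
Let $D$ be a bounded Lipschitz domain with connected boundary, and let $H$ be the harmonic function in $D$ with Lipschitz boundary data $h$. Then $\Vert N(\nabla H)\Vert_{L^2(\partial D)}\leq C\Vert\nabla_th\Vert_{L^2(\partial D)}$, where $\nabla_t$ is the tangential gradient and $C$ depends only on $n$, the aperture and the Lipschitz character of $D$.
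\end{theorem}

\subsection{The cost of a family of cubes}
For a family $\mathcal S$ of cubes, let $\cost_L(\mathcal S)$ be the infimum of $\sum_js_j^n$ over the countable families of $L$-pieces for which no cube of $\mathcal S$ is free. It is subadditive in $\mathcal S$ and non-increasing in $L$.

\begin{lemma}\label{lem:compact}
If the cubes of $\mathcal S$ lie in a fixed cube, then $\cost_L(\mathcal S)$ is the supremum of the costs of the finite subfamilies of $\mathcal S$.
\end{lemma}

\begin{proof}
Suppose the supremum $X$ is finite, and exhaust $\mathcal S$ by finite families $\mathcal S_k$. Choose pieces $(\Gamma_j^k,s_j^k)$ for $\mathcal S_k$, ordered by decreasing size, with $\sum_j(s_j^k)^n\leq X+1/k$. After discarding unused pieces, they all lie in a fixed compact set. Along a subsequence, for every $j$, the sizes converge (a missing piece has size $0$) and the sets converge in the Hausdorff distance. The limits of positive size are $L$-pieces, and $\sum_js_j^n\leq X$. For large $k$, a given $Q\in\mathcal S$ adheres to a piece of index $j\leq(X+1)\ell(Q)^{-n}$. Hence it adheres to a limit piece.
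\end{proof}

\section{Proof of the sufficiency in Theorem \ref{thm:main}}

In this section $\Omega$ satisfies \eqref{eq:WC}, and constants may depend on the constants there. By Lemma \ref{lem:split} it is enough to show $\Per(B)+\mathcal T(B)\lesssim r^n$.

\subsection{Estimates for single cubes and for separated families}

\begin{lemma}\label{lem:bump}
If $h\in C_c^\infty(B_Q)$ and $|\nabla^2h|\leq\ell(Q)^{-1}$, then $\Vert T(h,\cdot)\Vert_\MM\lesssim w(Q)\ell(Q)^n$.
\end{lemma}

\begin{proof}
Let $|g|\leq1$, $u=u_g$ and $\ell=\ell(Q)$. Note that $|u|\leq1$, $|h|\lesssim\ell$ and $|\nabla h|\lesssim1$. Clearly $|T(h,g)|\lesssim|B_Q\cap\Omega|/\ell=v(Q)\ell^n$. Next let $F=F_Q$ and $p=p_F$. Since $h(1-p)\in W^{1,2}_0(\Omega)$,
\[
-\int_{\R^d}u\Delta h=\int\nabla u\cdot\nabla(hp)=\int uh\,de_F-2\int u\nabla h\cdot\nabla p-\int up\Delta h.
\]
By \eqref{eq:cap}, each term on the right is $O(\ell\Capa(F))$, and so is $\int_Ku\Delta h$. Hence $|T(h,g)|\lesssim\theta(Q)\ell^n$.
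\end{proof}

\begin{lemma}\label{lem:pack}
Let $\lambda=L+2$. Let $\mathcal A$ be a family of cubes contained in a ball $B$ of radius $r$, such that the balls $\lambda B_Q$ have bounded overlap. Then
\[
\sum_{Q\in\mathcal A}w(Q)\ell(Q)^n\lesssim r^n.
\]
Moreover, $\Per(B)\lesssim r^n$.
\end{lemma}

\begin{proof}
We may assume that the cubes lie in one cube $R$ with $\ell(R)\approx r$. The free cubes are controlled by \eqref{eq:WC}. If $Q$ adheres to $(\Gamma_j,s_j)$, then $\lambda B_Q$ contains a ball $B(\xi,\ell(Q))$ with $\xi\in\Gamma_j$, and $\ell(Q)^n\lesssim\HH^n(\widetilde\Gamma_j\cap B(\xi,\ell(Q)))$. These balls have bounded overlap and lie within distance $s_j$ of $\Gamma_j$. So such cubes contribute at most $Cs_j^n$. Now sum over $j$.

If $\ell(Q)=2t$, then \eqref{eq:cap} gives
\[
\int_Q|\nabla(1_\Omega*\phi_t)|\lesssim t^{-1}\min\{|B_Q\cap\Omega|,|B_Q\setminus\Omega|\}\lesssim w(Q)\ell(Q)^n.
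\]
Apply the first assertion to the cubes of side $2t$ that meet $B$, and let $t\to0$.
\end{proof}

\subsection{Functions that are smooth away from one graph}

\begin{lemma}\label{lem:graph}
Let $\widetilde\Gamma$ be an $L$-Lipschitz graph. Let $h$ be smooth and supported in a ball of radius $s$ centered on $\widetilde\Gamma$, with $|\nabla h|\leq1$ and $|\nabla^2h|\leq\dist(\cdot,\widetilde\Gamma)^{-1}$. Then $\Vert T(h,\cdot)\Vert_\MM\lesssim s^n$.
\end{lemma}

\begin{proof}
We may assume that $\widetilde\Gamma=\{(y,t):t=\varphi(y)\}$ and that the ball is centered at $0$. Put
\[
D^\pm=\{(y,t):|y|<2s,\ 0<\pm(t-\varphi(y))<4Ls\}.
\]
Let $H$ be harmonic in $D^+\cup D^-$ with boundary values $h$, and put $q=h-H$ there. By Theorem \ref{thm:JK}, $\int_{\partial D^\pm}(1+N(\nabla H))\lesssim s^n$.

Take Whitney decompositions of $D^\pm$ into cubes $W$ with $\dist(W,\partial D^\pm)\approx\ell(W)$, so fine that the balls $\lambda B_W$ lie in $D^\pm$ and have bounded overlap. Let $\psi_W\in C_c^\infty(B_W)$ be the usual partition of unity. Let $\Delta_W$ be the surface ball of radius $\ell(W)$ centered at a point of $\partial D^\pm$ nearest to $W$, and put $a_W=\inf_{\Delta_W}(1+N(\nabla H))$. If the aperture is large, integration along nontangential paths and interior estimates give
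\[
\ell(W)^{-1}|q|+|\nabla q|+\ell(W)|\nabla^2q|\lesssim a_W\quad\mbox{in $B_W$}.
\]
By Lemma \ref{lem:pack}, the masses $w(W)\ell(W)^n$ placed on the cubes $W$ form a Carleson measure in $D^\pm$. So Lemma \ref{lem:bump} and Carleson's embedding lemma yield
\[
\sum_W\Vert T(\psi_Wq,\cdot)\Vert_\MM\lesssim\sum_Wa_Ww(W)\ell(W)^n\lesssim s^n.
\]
Let $\eta=\sum_{\ell(W)\geq\tau}\psi_W$. Since $\Delta q=\Delta h$ in $D^\pm$,
\[
\Delta(h-\eta q)=(1-\eta)\Delta h-2\nabla\eta\cdot\nabla q-q\Delta\eta.
\]
The first term tends to $0$ in $L^1$ as $\tau\to0$. The other two have $L^1$ norm at most $C\sum_{\ell(W)\approx\tau}a_W\ell(W)^n\lesssim s^n$. Hence $\Vert T(h-\eta q,\cdot)\Vert_\MM\lesssim s^n$ for small $\tau$. Adding the two estimates proves the lemma.
\end{proof}

\subsection{Decomposition of the boundary data}
Let $f\in C_c^\infty(B)$ with $\Lip(f)\leq1$, and choose $k_0$ with $r\leq2^{-k_0}<2r$. Put $S_k=f*\phi_{2^{-k}}$ and $D_k=S_{k+1}-S_k$. Then $|\nabla S_k|\leq1$, $|\nabla^iD_k|\lesssim2^{k(i-1)}$ and $\Vert\Delta S_{k_0}\Vert_{L^1}\lesssim r^n$. As $S_m\to f$ in $C^2$, it suffices to prove that
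\[
f_m=\sum_{k_0\leq k<m}D_k\quad\mbox{satisfies}\quad\Vert T(f_m,\cdot)\Vert_\MM\lesssim r^n,\quad\mbox{uniformly in $m$.}
\]

The cubes $Q$ with $\ell(Q)\leq2^{-k_0}$ and $B_Q\cap3B\neq\varnothing$ lie in a bounded number of cubes of side $2^{-k_0}$. Collect the pieces that \eqref{eq:WC} provides for the latter, and order them so that $s_1\geq s_2\geq\cdots$. Let $\rho_j=\dist(\cdot,\Gamma_1\cup\dots\cup\Gamma_j)$ and $L'=L+10\sqrt d$. Define $\chi_{0,k}=0$ and
\[
\chi_{j,k}=\phi_{2^{-k}}*1_{\{\rho_j\leq L'2^{-k}\}},\qquad h_j=\sum_{k_0\leq k<m,\ 2^{-k}\leq s_j}(\chi_{j,k}-\chi_{j-1,k})D_k.
\]
Near a given point, $\chi_{j,k}$ equals $1$ for small $k$ and $0$ for large $k$, with at most two exceptional values of $k$ in between. So any sum of $\chi_{j,k}D_k$ over an interval of indices $k$ telescopes up to two terms, and has bounded gradient. Thus $|\nabla h_j|\lesssim1$. The $k$-th term of $h_j$ is supported within distance $(L'+1)2^{-k}$ of $\Gamma_j$. Hence $h_j$ is supported within distance $Cs_j$ of $\Gamma_j$, and $|\nabla^2h_j|\lesssim\dist(\cdot,\Gamma_j)^{-1}$. Lemma \ref{lem:graph} gives $\sum_j\Vert T(h_j,\cdot)\Vert_\MM\lesssim\sum_js_j^n\lesssim r^n$.

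Let $j(k)$ be the number of pieces with $s_j\geq2^{-k}$. Let $\psi_Q\in C_c^\infty(B_Q)$, for $\ell(Q)=2^{-k}$, be a standard partition of unity. Then
\[
f_m-\sum_jh_j=\sum_{k_0\leq k<m}\ \sum_{\ell(Q)=2^{-k}}\psi_Q\,(1-\chi_{j(k),k})\,D_k.
\]
If $Q$ adheres to a piece, then $\chi_{j(k),k}=1$ in $B_Q$. So only free cubes contribute, and by Lemma \ref{lem:bump} and \eqref{eq:WC} their total contribution is at most $Cr^n$. This proves the sufficiency. \qed

\section{Lipschitz graphs from Green potentials}

The results of this section do not use the Rellich inequality.

\subsection{Construction of one graph}

\begin{lemma}\label{lem:core}
Let $V>0$ be smooth in $\R^d$, with $|\nabla V|\leq1$ and $V|\nabla^2V|\leq1$. Put
\[
dm=\big(|\Delta V|+V|\nabla^2V|^2\big)\,dx.
\]
For each $a\in(0,1)$ there is $L=L(a,n)$ with the following property. If $|\nabla V(x_0)|\geq a$ and $r=V(x_0)$, then there are an $L$-piece $(\Gamma,Lr)$ and an open set $D\subset B(x_0,Lr)$ such that
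\[
m(D)\geq r^n/L\qquad\mbox{and}\qquad\dist(z,\Gamma)\leq L\,V(z)\quad\mbox{for all $z\in D$}.
\]
\end{lemma}

\begin{proof}
After scaling and a rigid motion, $x_0=0$, $V(0)=1$ and $\nabla V(0)=be_d$ with $a\leq b\leq1$. Write $x=(y,t)\in\R^n\times\R$ and $F=\nabla V-be_d$. Constants depend on $a$ and $n$, but not on the small number $\eta>0$, which is chosen at the end.

In $B(0,1/2)$ we have $V\geq1/2$ and $|\nabla F|\leq2$. If $m(B(0,1/2))$ is bounded below, take $\Gamma=\{0\}$ and $D=B(0,1/2)$. If it is small enough, then $\nabla F$ is small in $L^2(B(0,1/2))$, and $F(0)=0$. So by the Arzel\`a--Ascoli theorem we may assume that
\begin{equation}\label{eq:top}
|F|\leq\eta\quad\mbox{in $B(0,1/2)$}.
\end{equation}

\textit{Step 1: the graph.} Put $\Lambda=100/a$, $\gamma=a/(4\Lambda)$ and $\varphi_0(y)=\Lambda|y|-4/a$. The compact cone $Z=\{\varphi_0(y)\leq t\leq0\}$ lies in $\{|y|\leq1/25\}$. Let $Y=\{z\in Z:|F(z)|\geq\gamma\}$. Taking $\eta<\gamma$, every $z=(y_z,t_z)\in Y$ has $t_z<-1/4$. Define
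\[
\varphi(y)=\max\Big\{\varphi_0(y),\ \max_{z\in Y}\big(t_z-\Lambda|y-y_z|\big)\Big\},\qquad D=\{\varphi(y)<t<0\},
\]
and let $\Gamma$ be the graph of the $\Lambda$-Lipschitz function $\varphi$ over $\{|y|\leq1/25\}$. Since $D\subset Z\setminus Y$, we have $|F|\leq\gamma$ and $\partial_tV\geq3a/4$ in $\overline D$. In particular $V\leq3/2$ in $\overline D$. As $V>0$,
\begin{equation}\label{eq:height}
t-\varphi(y)\leq\frac4{3a}V(y,t)\quad\mbox{in $\overline D$}.
\end{equation}
It remains to bound $m(D)$ from below.

\textit{Step 2: there are many peaks.} Let $|y|\leq1/100$. By \eqref{eq:height} at $t=0$, we have $\varphi(y)\geq-2/a>\varphi_0(y)$. So $\varphi(y)=t_z-\Lambda|y-y_z|$ for some $z\in Y$. Since $\varphi$ is $\Lambda$-Lipschitz, the segment from $z$ to $(y,\varphi(y))$ lies on $\Gamma$, and hence in $\overline D$. Its direction is $(\omega,-\Lambda)$ with $|\omega|=1$, and along it
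\[
\nabla V\cdot(\omega,-\Lambda)\leq-\Lambda a+2\gamma\Lambda\leq-1.
\]
As $V>0$, this forces $|y-y_z|\leq V(z)$. By Vitali's lemma there are points $z_i=(y_i,t_i)\in Y\cap\Gamma$ such that the discs $\{|y-y_i|\leq V(z_i)\}$ are disjoint and $\sum_iV(z_i)^n\gtrsim1$.

\textit{Step 3: a flux across the graph.} Let $\kappa=\kappa(a,n)>0$ be small. Let $\zeta$ be smooth and non-decreasing, with $\zeta=0$ on $(-\infty,\kappa]$ and $\zeta=1$ on $[2\kappa,\infty)$. Let $\xi$ be a smooth cutoff with $\xi(t)=1$ for $t\leq-1/8$ and $\xi(t)=0$ for $t\geq-1/16$. Put
\[
q=\frac{t-\varphi(y)}{V},\qquad\chi=\zeta(q)\,\xi(t).
\]
Then $\chi$ is Lipschitz with compact support in $D$. We have $V\nabla q=(-\nabla\varphi,1)-q\nabla V$. So, almost everywhere in $D\cap\{\kappa\leq q\leq2\kappa\}$,
\[
\nabla q\cdot\nabla V\geq\frac{a-2\gamma\Lambda-2\kappa}{V}\geq\frac a{4V},\qquad\frac1{2V}\leq\partial_tq\leq\frac1V,\qquad|\nabla q|\lesssim\frac1V.
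\]
Thus the integral of $\zeta'(q)/V$ over a vertical segment in $D$ is at most $2$, and it is at least $1$ if $q$ runs from $\kappa$ to $2\kappa$ on the segment. In particular $V|\nabla\chi|\lesssim1$ and $\int|\nabla\chi|\lesssim1$.

Consider
\[
I=\int|F|^2\,\nabla\chi\cdot\nabla V=\int|F|^2\xi\,\zeta'(q)\nabla q\cdot\nabla V+\int|F|^2\zeta(q)\,\xi'\,\partial_tV.
\]
The last integral is $O(\eta^2)$, by \eqref{eq:top}. The preceding one has a non-negative integrand. If $|y-y_i|\leq\kappa V(z_i)$, then on the vertical line over $y$ the function $q$ runs from $\kappa$ to $2\kappa$ inside $B(z_i,C\Lambda\kappa V(z_i))$. For small $\kappa$, in this ball $\xi=1$ and, since $V|\nabla F|\leq1$, also $|F|\geq\gamma/2$. So each such line contributes at least $a\gamma^2/16$. By Step 2, $I\geq c-C\eta^2$. We fix $\eta$ so that $I\geq c/2$.

\textit{Step 4: the flux is controlled by $m(D)$.} Integration by parts gives
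\[
I=\int V\nabla\chi\cdot\nabla|F|^2+\int\chi\big(V\Delta|F|^2-|F|^2\Delta V\big).
\]
The first integral is at most $C(\int V|\nabla\chi|^2)^{1/2}m(D)^{1/2}\lesssim m(D)^{1/2}$. In the second we use $\Delta|F|^2=2|\nabla^2V|^2+2F\cdot\nabla\Delta V$ and
\[
\int\chi VF\cdot\nabla\Delta V=-\int\Delta V\,\dv(\chi VF),\qquad|\dv(\chi VF)|\lesssim1.
\]
So it is at most $Cm(D)$. Therefore $1\lesssim m(D)^{1/2}+m(D)$.
\end{proof}

\subsection{Covering the cubes charged by a Green potential}

\begin{proposition}\label{prop:cover}
Let $A\geq1$. Let $\mu\geq0$ be a bounded function that vanishes on $K$, with $\mu(B(x,t))\leq At^n$ for all balls. Put $U=G\mu$ and $\omega=\widehat\mu$. Let $\mathcal S$ be a family of subcubes of some cube, such that every $Q\in\mathcal S$ satisfies
\begin{equation}\label{eq:S1}
\theta(Q)\geq A^{-1},\qquad\omega(3B_Q)\geq A^{-1}\ell(Q)^n,\qquad\int_{4B_Q}U\geq A^{-1}\ell(Q)^{n+2},
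\end{equation}
\begin{equation}\label{eq:S2}
\omega(B(x_Q,t))\leq At^n\quad\mbox{for all $t\geq\ell(Q)$}.
\end{equation}
Then $\cost_L(\mathcal S)\leq L\Vert\mu\Vert_\MM$ for some $L=L(A,n)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:compact} we may assume that $\mathcal S$ is finite and non-empty. Constants depend on $A$ and $n$.

\textit{Step 1: growth of $U$.} Fix $Q\in\mathcal S$, and let $M(t)$ be the mean of $U$ on $\partial B(x_Q,t)$. Let $q=q_{F_Q}$ be the potential relative to $2B_Q$. Since $U\in W^{1,2}_0(\Omega)$, the part of $\Delta q$ on $F_Q$ annihilates $U$. So \eqref{eq:rel}, \eqref{eq:bal} and $0\leq q\leq1$ give
\[
\Capa(F_Q)\,M(2\diam Q)\lesssim-\int\nabla U\cdot\nabla q\leq\omega(2B_Q).
\]
Hence $M(2\diam Q)\lesssim\ell(Q)$. Also $M'(t)=c\,t^{-n}(\omega-\mu)(B(x_Q,t))$. By \eqref{eq:S2} for large $t$, and by the growth of $\mu$ for small $t$, we get $M(t)\lesssim\max\{t,\ell(Q)\}$. Consequently the positive $1$-Lipschitz function
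\[
\rho(x)=\min_{Q\in\mathcal S}\big(\ell(Q)+|x-x_Q|\big)\quad\mbox{satisfies}\quad\fint_{B(x,\rho(x))}U\lesssim\rho(x).
\]

\textit{Step 2: smoothing.} Consider the maximal cubes $W$ with $100\diam W\leq\inf_W\rho$. They partition $\R^d$, we have $\rho\approx\ell(W)$ in $10B_W$, and the balls $10B_W$ have bounded overlap. If $B_W$ meets $B_{W'}$, then $\ell(W')\leq2\ell(W)$. With a partition of unity $\psi_W\in C_c^\infty(B_W)$, put
\[
U_W=U*\phi_{\ell(W)},\qquad V_0=\sum_W\psi_WU_W.
\]
The value $V_0(x)$ depends only on $U$ in $B(x,\rho(x)/10)$. So $V_0\in C_c^\infty(\R^d)$, and Step 1 gives $|\nabla^iV_0|\lesssim\rho^{1-i}$ for $i=0,1,2$.

In $B_W$ we have $V_0=U_W+\sum_{W'}\psi_{W'}(U_{W'}-U_W)$. Here $U_{W'}-U_W=\Psi*\Delta U$, where $\Psi=\EE*(\phi_{\ell(W)}-\phi_{\ell(W')})$ is supported in $B(0,2\ell(W))$ and $|\nabla^i\Psi|\lesssim\ell(W)^{1-n-i}$. Hence $|\Delta V_0|\lesssim\ell(W)^{-d}(\omega+\mu)(10B_W)$ in $B_W$, and so $\int|\Delta V_0|\lesssim\Vert\mu\Vert_\MM$.

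Put $V=c\,(V_0+\min\rho)$, with $c>0$ so small that $|\nabla V|\leq1$ and $V|\nabla^2V|\leq1$. Then $0<V\lesssim\rho$. Multiplying $\Delta|\nabla V|^2=2|\nabla^2V|^2+2\nabla V\cdot\nabla\Delta V$ by $V$ and integrating by parts, we obtain
\[
2\int V|\nabla^2V|^2=3\int|\nabla V|^2\Delta V+2\int V(\Delta V)^2\lesssim\int|\Delta V|.
\]
So the measure $m$ of Lemma \ref{lem:core} has mass at most $C\Vert\mu\Vert_\MM$.

\textit{Step 3: a piece for each cube.} Let $Q\in\mathcal S$ and $\ell=\ell(Q)$. We claim that there are an $L_1$-piece $(\Gamma_Q,L_1\ell)$ and a set $D_Q\subset B(x_Q,L_1\ell)$, with $L_1=L_1(A,n)$, such that
\begin{equation}\label{eq:cert}
(m+\omega)(D_Q)\geq\ell^n/L_1,\qquad\dist(z,\Gamma_Q)\leq L_1V(z)\quad\mbox{for $z\in D_Q$}.
\end{equation}
Since $V_0(x)\gtrsim\fint_{B(x,c'\rho(x))}U$ for a small $c'$, and $\rho\leq5\diam Q$ in $4B_Q$, Fubini's theorem gives $\int_{5B_Q}V\gtrsim\int_{4B_Q}U$. By \eqref{eq:S1}, $V\geq c_1\ell$ at some point of $5B_Q$. If $V\geq c_1\ell/2$ in all of $5B_Q$, take $\Gamma_Q=\{x_Q\}$ and $D_Q=3B_Q$. Otherwise $V$ drops from $c_1\ell$ to $c_1\ell/2$ along a segment in $5B_Q$. That segment contains a point $x_0$ with $V(x_0)\approx\ell$ and $|\nabla V(x_0)|\gtrsim1$, and we apply Lemma \ref{lem:core} there. This proves the claim.

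\textit{Step 4: selection.} Go through $\mathcal S$ in order of non-increasing side length, and keep $Q$ if $D_Q$ is disjoint from the sets $D_P$ of the cubes already kept. By \eqref{eq:cert}, the kept cubes satisfy $\sum\ell(P)^n\lesssim\Vert\mu\Vert_\MM$. Every $Q\in\mathcal S$ has a point $z\in D_Q\cap D_P$ for some kept $P$ with $\ell(P)\geq\ell(Q)$. Since $V(z)\lesssim\rho(z)\lesssim\ell(Q)$,
\[
\dist(Q,\Gamma_P)\leq L_1\ell(Q)+L_1V(z)\lesssim\ell(Q).
\]
So $Q$ adheres to $(\Gamma_P,L_1\ell(P))$ once $L$ is large enough.
\end{proof}

\section{Proof of the necessity in Theorem \ref{thm:main} and of Theorem \ref{thm:rect}}

Fix $\epsilon>0$. We call $Q$ an \textit{interface cube} if $w(Q)\geq\epsilon$. Constants may now depend on $\epsilon$.

\subsection{Test functions}
For a cube $Q$ put
\[
\mu_Q=\ell(Q)^n\,\phi_{2\diam Q}(\cdot-x_Q)\,1_\Omega,\qquad\omega_Q=\widehat{\mu_Q}.
\]
Thus $\mu_Q$ is supported in $2B_Q$, $\mu_Q\lesssim\ell(Q)^{-1}$ and $\int\mu_Q\leq\ell(Q)^n$.

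\begin{lemma}\label{lem:test}
There are $M\geq10$ and $\delta>0$, depending on $\epsilon$ and $n$, such that each interface cube $Q$ has functions $f_Q\in C_c^\infty(MB_Q)$ and $g_Q\in C_c^\infty(3B_Q)$ with $0\leq g_Q\leq1$ and
\[
|\nabla f_Q|+\ell(Q)|\nabla^2f_Q|\lesssim1,\qquad T(f_Q,\cdot)\leq\omega_Q,\qquad T(f_Q,g_Q)\geq4\delta\,\ell(Q)^n.
\]
\end{lemma}

\begin{proof}
Let $r=\diam Q$ and assume $x_Q=0$. Take $g_Q=1$ in $2B_Q$, and put $f_Q=\ell(Q)^n\,\EE*(\phi_{2r}-\phi_{Mr})$. The first two properties are clear. With $u=u_{g_Q}$,
\[
T(f_Q,g_Q)=\ell(Q)^n\Big(\int_\Omega u\,\phi_{2r}-\int_\Omega u\,\phi_{Mr}\Big).
\]
By the maximum principle in $\Omega\cap2B_Q$ and \eqref{eq:rel}, we have $u\geq q_{F_Q}\geq c_n\epsilon$ in $\Omega\cap B_Q$. Since $v(Q)\geq\epsilon$, the first integral is at least $c_n'\epsilon^2$. The maximum principle also gives $u(x)\leq(3r/|x|)^{n-1}$, so the second is at most $C_nM^{1-n}$. Take $M$ large.
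\end{proof}

\subsection{Selection of cubes and random sums}\label{sec:sel}
Fix a cube $R$. List the interface cubes contained in $R$ in order of non-increasing side length, and write $P\prec Q$ if $P$ comes before $Q$. Inductively, we \textit{select} $Q$ if
\begin{equation}\label{eq:sel}
\sum_{P\prec Q,\ P\text{ selected}}\omega_P(3B_P\cap3B_Q)\leq\delta\,\ell(Q)^n.
\end{equation}

\begin{lemma}\label{lem:random}
Let $k\geq1$, and let $\mathcal G$ be a finite family of selected cubes contained in a cube $R'$. Suppose that for each $Q\in\mathcal G$ there are at most $k$ cubes $P\in\mathcal G$ with $P\prec Q$ and $x_Q\in MB_P$. Then
\[
\sum_{Q\in\mathcal G}\ell(Q)^n\lesssim\sqrt k\ \mathcal T(MB_{R'}).
\]
\end{lemma}

\begin{proof}
All cubes in this proof belong to $\mathcal G$. Let $\varepsilon_Q$ be independent random signs. Define $\eta_Q\in\{0,1\}$ inductively by
\[
h_Q=\sum_{P\prec Q}\eta_P\varepsilon_Pf_P,\qquad\eta_Q=1\iff|\nabla h_Q(x_Q)|^2\leq C_1k.
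\]
As $\eta_P$ depends only on earlier signs, the variables $\eta_P\varepsilon_P$ are orthogonal. So $\mathbb E|\nabla h_Q(x_Q)|^2\lesssim k$, and for large $C_1$ we have $\pi_Q:=\mathbb P(\eta_Q=1)\geq1/2$.

The function $f=\sum_Q\eta_Q\varepsilon_Qf_Q$ is supported in $MB_{R'}$, and we claim that $\Lip(f)\lesssim\sqrt k$. Given $x$, let $Q$ be the last cube with $\eta_Q=1$ and $x\in MB_Q$; if there is none, $\nabla f(x)=0$. Then $\nabla f(x)=\nabla h_Q(x)+\varepsilon_Q\nabla f_Q(x)$. A point lies in boundedly many balls $MB_P$ of each size, so $|\nabla^2h_Q|\lesssim\ell(Q)^{-1}$ everywhere. Hence $|\nabla h_Q(x)-\nabla h_Q(x_Q)|\lesssim1$, which proves the claim.

The sets $E_P=3B_P\setminus\bigcup_{Q\succ P}3B_Q$ are disjoint, so $g=\sum_P\varepsilon_Pg_P1_{E_P}$ satisfies $|g|\leq1$. If $P\neq Q$, then $\mathbb E[\eta_P\varepsilon_P\varepsilon_Q]=0$, because the later of the two signs is independent of the other factors. By Lemma \ref{lem:test} and \eqref{eq:sel},
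\begin{align*}
\mathbb E\,T(f,g)=\sum_P\pi_P\,T(f_P,g_P1_{E_P})&\geq2\delta\sum_P\ell(P)^n-\sum_Q\sum_{P\prec Q}\omega_P(3B_P\cap3B_Q)\\
&\geq\delta\sum_P\ell(P)^n.
\end{align*}
On the other hand, $|T(f,g)|\lesssim\sqrt k\,\mathcal T(MB_{R'})$ for every choice of signs.
\end{proof}

In the next two subsections $\Omega$ satisfies \eqref{eq:R}. By Lemma \ref{lem:split},
\begin{equation}\label{eq:PT}
\Per(B)+\mathcal T(B)\lesssim r^n\quad\mbox{for every ball $B$ of radius $r$}.
\end{equation}

\subsection{The interface cubes}

\begin{lemma}\label{lem:carleson}
For every cube $R'$, the selected cubes $Q\subset R'$ satisfy $\sum\ell(Q)^n\lesssim\ell(R')^n$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be a finite non-empty family of selected cubes. Let $X\geq1$ be the maximum of $\ell(R')^{-n}\sum_{Q\in\mathcal F,\,Q\subset R'}\ell(Q)^n$ over all cubes $R'$. Fix a cube $R'$ that attains it, and let $\mathcal F'$ consist of the cubes of $\mathcal F$ inside $R'$. Let $k(Q)$ be the number of $P\in\mathcal F'$ with $P\prec Q$ and $x_Q\in MB_P$. For fixed $P$, such cubes $Q$ lie in a bounded number of cubes of side $\ell(P)$. Hence
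\[
\sum_{Q\in\mathcal F'}k(Q)\ell(Q)^n\leq CX\sum_{P\in\mathcal F'}\ell(P)^n.
\]
So the cubes with $k(Q)\leq2CX$ carry at least half of $\sum_{\mathcal F'}\ell(Q)^n=X\ell(R')^n$. Lemma \ref{lem:random} and \eqref{eq:PT} give $X\lesssim\sqrt X$, that is, $X\lesssim1$.
\end{proof}

\begin{proposition}\label{prop:interface}
There is $L_0$ such that, for every cube $R$, the interface cubes contained in $R$ have $\cost_{L_0}\lesssim\ell(R)^n$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:compact}, it is enough to treat the family $\mathcal I(R)$ of interface cubes in $R$ of side at least $2^{-m}$, with bounds independent of $m$. Let $\mathcal F$ be the family of selected cubes in $\mathcal I(R)$. Put $\mu=\sum_{P\in\mathcal F}\mu_P$, $U=G\mu$ and $\omega=\widehat\mu$. By Lemma \ref{lem:carleson}, $\Vert\mu\Vert_\MM\lesssim\ell(R)^n$. Also $\mu(B(x,t))\lesssim t^n$: use that lemma for the cubes with $\ell(P)\leq t$, and $\mu_P\lesssim\ell(P)^{-1}$ for the others. With large constants $H$ and $A$, we split $\mathcal I(R)$ into three classes.

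The first class consists of the cubes $Q$ for which some $P\in\mathcal F$ satisfies $\ell(Q)\leq\ell(P)\leq H\ell(Q)$ and $2B_P\cap4B_Q\neq\varnothing$. It contains $\mathcal F$. For large $L_0$ these cubes adhere to the pieces $(\{x_P\},\ell(P))$, so their cost is at most $C\ell(R)^n$.

The second class consists of the remaining cubes that satisfy \eqref{eq:S2}. Let $Q$ be one of them, and put $\mu'=\sum_{P\in\mathcal F,\,P\prec Q}\mu_P$. Since $Q$ is not selected, $\widehat{\mu'}(3B_Q)>\delta\ell(Q)^n$. Since $Q$ is not in the first class, $\mu'(4B_Q)\leq C\ell(Q)^n/H$. We fix $H$ so that this is at most $\delta\ell(Q)^n/2$. Then \eqref{eq:low} gives $\int_{4B_Q}U\geq\int_{4B_Q}G\mu'\gtrsim\ell(Q)^{n+2}$. So \eqref{eq:S1} holds if $A$ is large. By Proposition \ref{prop:cover}, this class has cost at most $C(A)\ell(R)^n$ for large $L_0$.

Each cube $Q$ of the third class has a ball $B(x_Q,t)$ with $t\geq\ell(Q)$ and $\omega(B(x_Q,t))>At^n$. By Vitali's lemma, these cubes are contained in cubes $R_i$ with
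\[
\sum_i\ell(R_i)^n\leq C_n\Vert\omega\Vert_\MM/A.
\]
The bound for $\Vert\omega\Vert_\MM$ does not depend on $A$. So we may fix $A$ such that the right side is at most $\ell(R)^n/2$; in particular $\ell(R_i)<\ell(R)$. We have proved
\[
\cost_{L_0}(\mathcal I(R))\leq C_2\ell(R)^n+\sum_i\cost_{L_0}(\mathcal I(R_i)).
\]
Since $\mathcal I(R)$ is empty when $\ell(R)<2^{-m}$, induction on $\ell(R)$ gives the bound $2C_2\ell(R)^n$.
\end{proof}

\subsection{The cubes of small weight}
Call $Q$ \textit{light} if $\theta(Q)<\epsilon$, and \textit{solid} if $\theta(Q)\geq\epsilon$ and $v(Q)<\epsilon$. Every cube is light, solid or an interface cube. By \eqref{eq:cap}, a light cube $P$ has $|B_P\setminus\Omega|\leq C_n\epsilon\ell(P)^d$. We now fix $\epsilon\leq\epsilon_0$, depending only on $n$, so small that light cubes satisfy $|B_P\cap\Omega|\geq|B_P|/2$ and
\begin{equation}\label{eq:sep}
P\cap B_Q=\varnothing\quad\mbox{if $P$ is light, $Q$ is solid and $\ell(P)\leq\ell(Q)\leq2\ell(P)$}.
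\end{equation}
This is possible because $P\cap B_Q\neq\varnothing$ would imply $|B_P\cap B_Q|\geq c_n\ell(P)^d$.

\begin{lemma}\label{lem:light}
Let $\mathcal A$ be a family of light cubes contained in a ball of radius $r$, such that the balls $2B_W$, $W\in\mathcal A$, have bounded overlap. Then $\sum_{W\in\mathcal A}\theta(W)\ell(W)^n\lesssim r^n$.
\end{lemma}

\begin{proof}
We may assume that $\mathcal A$ is finite. Let $\psi_W\in C_c^\infty(2B_W)$ be a standard cutoff equal to $1$ near $\overline{B_W}$, and let $u=u_{\psi_W}$. This function has compact support and equals $1$ q.e.\ on $F_W$. Hence
\[
\Capa(F_W)\leq\int_{\R^d}|\nabla u|^2=\int_{\R^d}\nabla u\cdot\nabla\psi_W=T(\psi_W,\psi_W)-\int_K\psi_W\Delta\psi_W.
\]
Since $|2B_W\cap\Omega|\gtrsim\ell(W)^d$, the relative isoperimetric inequality gives $|2B_W\cap K|\lesssim\ell(W)\Per(2B_W)$. Therefore
\[
\theta(W)\ell(W)^n\leq\ell(W)T(\psi_W,\psi_W)+C\Per(2B_W).
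\]
With independent random signs, put $f=\sum\varepsilon_W\ell(W)\psi_W$ and $g=\sum\varepsilon_W\psi_W$. Then $\Lip(f)+\Vert g\Vert_\infty\lesssim1$ and $\mathbb E\,T(f,g)=\sum\ell(W)T(\psi_W,\psi_W)$. Now use \eqref{eq:PT}.
\end{proof}

\begin{proof}[Proof of the necessity in Theorem \ref{thm:main}]
Fix $R$. Apply Proposition \ref{prop:interface} to the cubes of side $\ell(R)$ that meet $B_R$. We obtain $L_0$-pieces $(\Gamma_j,s_j)$ with $\sum_js_j^n\lesssim\ell(R)^n$. We regard them as $L$-pieces with $L=L_0+10\sqrt d$, and use the word free accordingly. A free cube $Q\subset R$ is light or solid.

Split the free light cubes in $R$ into maximal trees. By Lemma \ref{lem:tree}, it is enough to sum $\theta(W)\ell(W)^n$ over their tops $W$. The top $W=R$ contributes at most $C\ell(R)^n$. The parent of any other top is not solid, by \eqref{eq:sep}, so it adheres to some piece $(\Gamma_j,s_j)$. As $W$ is free and $\ell(W)<s_j$,
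\[
L\ell(W)<\dist(W,\Gamma_j)\leq(2L+2\sqrt d)\,\ell(W).
\]
For fixed $j$, the balls $2B_W$ therefore have bounded overlap and lie in a ball of radius $Cs_j$. By Lemma \ref{lem:light}, these tops contribute at most $Cs_j^n$. Summing over $j$ settles the light cubes.

Now let $Q\subset R$ be free and solid, and let $x\in B_Q\cap\Omega$. By \eqref{eq:sep}, the cube of side $\ell(Q)$ containing $x$ is not light. All sufficiently small cubes containing $x$ are light. Consider the largest light cube containing $x$ among those of side less than $\ell(Q)$. Its parent $P$ is not light, and by \eqref{eq:sep} it is not solid. So $P$ is an interface cube with $x\in P$ and $\ell(P)\leq\ell(Q)$. Hence, for some $j$,
\[
\dist(x,\Gamma_j)\leq(L_0+\sqrt d)\min\{s_j,\ell(Q)\}.
\]
It follows that $\dist(Q,\Gamma_j)\leq L\ell(Q)$, and then $s_j<\ell(Q)$ because $Q$ is free. Thus $B_Q\cap\Omega$ is covered by balls of radius $Cs_j$, one for each $j$ with $s_j<\ell(Q)$ and $\dist(Q,\Gamma_j)\leq L\ell(Q)$. For fixed $j$ there are boundedly many such $Q$ of each size. Therefore
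\[
\sum_{Q\text{ free and solid}}\frac{|B_Q\cap\Omega|}{\ell(Q)}\lesssim\sum_js_j^{n+1}\sum_{2^i>s_j}2^{-i}\lesssim\sum_js_j^n\lesssim\ell(R)^n.
\]
This proves \eqref{eq:WC}.
\end{proof}

\subsection{Rectifiability}

\begin{proof}[Proof of Theorem \ref{thm:rect}]
By the uniform boundedness principle, $\Vert\partial_\nu u_f\Vert_\MM\leq C\Lip(f)$ for all Lipschitz $f$. Lemma \ref{lem:split} then gives $\mathcal T(B)<\infty$ for every ball $B$. Fix an arbitrary $\epsilon>0$ and a cube $R$, and select cubes as in Section \ref{sec:sel}. Let $Z$ be the set of points of $R$ that lie in infinitely many interface cubes. Countably many such sets cover $\partial_c\Omega$, so it suffices to show that $Z$ is $n$-rectifiable.

Let $Y$ be the Borel set of points that lie in $10B_P$ for infinitely many selected $P$. We claim that $\HH^n(Y)=0$. Otherwise, by Frostman's lemma, $Y$ carries a probability measure $\pi$ with $\pi(B(x,t))\leq C_0t^n$. By Vitali's lemma, there are finite families of selected cubes, of side as small as we wish, such that the balls $MB_P$ are disjoint and the balls $5MB_P$ cover at least half of $\pi$. Each such family has $\sum\ell(P)^n\geq c_0>0$. Take $k$ of them, with disjoint ranges of side lengths, and apply Lemma \ref{lem:random} to their union. We get $c_0k\lesssim\sqrt k\,\mathcal T(MB_R)$, which is false for large $k$.

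Let $\mu_m$ be the sum of $\mu_P$ over the selected cubes of side at least $2^{-m}$, and put $\omega_m=\widehat{\mu_m}$. Let $x\in Z\setminus Y$. Choose $m$ such that all selected $P$ with $x\in10B_P$ have $\ell(P)\geq2^{-m}$. A small interface cube $Q\ni x$ is not selected, and only those $P$ contribute to its sum in \eqref{eq:sel}. Hence $\omega_m(3B_Q)>\delta\ell(Q)^n$. Since $\mu_m$ is bounded, \eqref{eq:low} gives $\int_{4B_Q}G\mu_m\gtrsim\ell(Q)^{n+2}$ when $Q$ is small enough. Moreover, $\sup_tt^{-n}\omega_m(B(x,t))<\infty$ for $\HH^n$-almost every $x$, as $\omega_m$ is a finite measure.

Thus $\HH^n$-almost every $x\in Z$ lies, for some integers $m$ and $A$, in arbitrarily small cubes of the family $\mathcal S_{m,A}$ of subcubes of $R$ that satisfy \eqref{eq:S1} and \eqref{eq:S2} for $\mu_m$. We may take $A$ so large that Proposition \ref{prop:cover} applies. Then the cubes of $\mathcal S_{m,A}$ adhere to pieces with $\sum_js_j^n<\infty$. If infinitely many of the cubes containing $x$ adhere to the same piece, then $x\in\Gamma_j$. Otherwise $\dist(x,\Gamma_j)\leq Cs_j$ for infinitely many $j$. Since $\sum_js_j^n<\infty$, the latter points form a set of $\HH^n$ measure zero.
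\end{proof}

\section{Proof of the corollaries and of Remark \ref{rem:holes}}\label{sec:cor}

We use two results of David and Semmes. First, a uniformly $n$-rectifiable set $E$ has a corona decomposition \cite{DS1}. Its intrinsic dyadic cubes split into bad cubes and stopping time regions, and the bad cubes and the tops of the regions satisfy a Carleson packing condition. Each region has a $1$-Lipschitz graph that passes within distance $\diam S$ of each of its cubes $S$. Take one point for each bad cube, and the part of the graph near the top for each region. We obtain, for unbounded $E$ and any $C_0$, that
\begin{equation}\label{eq:DS}
\cost_L\big(\{Q\subset B(x,r):\dist(Q,E)\leq C_0\ell(Q)\}\big)\lesssim r^n\quad\mbox{for large $L$}.
\end{equation}
Second, an $n$-Ahlfors regular set $E$ is uniformly rectifiable if and only if it satisfies the bilateral weak geometric lemma \cite[Theorem I.2.4]{DS2}. This means that for each $\eta>0$, the pairs $(x,t)$ for which $E$ is not bilaterally $\eta t$-close to a hyperplane in $B(x,t)$ form a Carleson set.

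\begin{proof}[Proof of Corollary \ref{cor:inv}]
Capacity and volume are monotone and subadditive. So the weights of $\Omega_1\cup\Omega_2$ and of $\Omega_1\cap\Omega_2$ are at most $w_{\Omega_1}+w_{\Omega_2}$, and we may use both families of pieces in \eqref{eq:WC}.

For a cube $Q$, let $Q^*$ be the cube of side $2^k\ell(Q)$ that contains $\Phi^{-1}(x_Q)$, where $k$ is fixed so that $\Phi^{-1}(\overline{B_Q})\subset B_{Q^*}$. The map $Q\mapsto Q^*$ is boundedly many to one. Since $\Phi$ changes capacity and volume by bounded factors, $w_{\Phi(\Omega_1)}(Q)\lesssim w_{\Omega_1}(Q^*)$. Suppose $Q^*$ adheres to $(\Gamma_j,s_j)$. Then $Q$ lies in a fixed ball of radius $Cs_j$, within distance $C\ell(Q)$ of the uniformly rectifiable set $\Phi(\widetilde\Gamma_j)$. By \eqref{eq:DS}, such cubes have cost at most $Cs_j^n$. So \eqref{eq:WC} passes to $\Phi(\Omega_1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:UR}]
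If $f$ is supported in a ball $B$, then $\Lip(f)1_B$ is a Haj{\l}asz gradient of $f$. So \eqref{eq:Ga} implies \eqref{eq:R}, and \eqref{eq:WC} holds. Let $E=\pom$, fix $\eta>0$ and a cube $R$ with $\ell(R)\leq\diam E$, and consider the cubes $Q\subset R$ that meet $E$. They have $w(Q)\gtrsim1$, by Ahlfors regularity and the corkscrew condition. Hence the free ones satisfy $\sum\ell(Q)^n\lesssim\ell(R)^n$.

Among those that adhere to $(\Gamma_j,s_j)$, discard $Q$ if one of the following happens in the ball $10LB_Q$:
\begin{itemize}
\item some point of $E$ is at distance more than $\eta\ell(Q)$ from $\widetilde\Gamma_j$;
\item some point of $\widetilde\Gamma_j$ is at distance more than $\eta\ell(Q)$ from $E$;
\item $\widetilde\Gamma_j$ is not bilaterally $\eta\ell(Q)$-close to a hyperplane.
\end{itemize}
In the first case the distance is also at most $C\ell(Q)$, so the balls of radius $\eta\ell(Q)/2$ around those points have bounded overlap. The Ahlfors regularity of $E$ gives $\sum\ell(Q)^n\lesssim_\eta s_j^n$. The second case is symmetric. In the third, the same bound is the bilateral weak geometric lemma for $\widetilde\Gamma_j$. For each remaining cube, $E$ is bilaterally $2\eta\ell(Q)$-close to a hyperplane in $2B_Q$, if $\eta$ is small. Summing over $j$, we obtain the bilateral weak geometric lemma for $E$.
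\end{proof}

\begin{proof}[Verification of Remark \ref{rem:holes}]
Put $\Lambda=\varrho^{n-1}h^{-n-1}$, and assume first that $\Lambda\lesssim1$. Let $\ell(R)\leq1$; the larger cubes add only a geometric series. Use as pieces the parts near $R$ of the unit sphere and of the small spheres. For free cubes, subadditivity gives $\theta(Q)\lesssim\Lambda\ell(Q)^2$ if $\ell(Q)\geq h$. It gives $\theta(Q)\lesssim(\varrho/\ell(Q))^{n-1}$ for the boundedly many cubes of each side in $[\varrho,h]$ near each hole. All other free cubes have $w(Q)=0$. Summing gives \eqref{eq:WC} with uniform constants.

Conversely, let $\Lambda$ be large, and let $Q\subset B(0,1/4)$ have side $\ell\approx\Lambda^{-1/2}\geq h$. Place a uniform unit charge on each small sphere in $B_Q$. The total charge is comparable to $(\ell/h)^d$, and the potential is at most $C(\varrho^{1-n}+\ell^2h^{-d})$. Hence $\theta(Q)\gtrsim1$, and so $w(Q)\gtrsim1$. These cubes satisfy $\sum w(Q)\ell(Q)^n\gtrsim\Lambda^{1/2}$. By Theorem \ref{thm:main} and Lemma \ref{lem:pack}, the constant in \eqref{eq:R} cannot stay bounded as $\Lambda\to\infty$.
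\end{proof}

\end{document}
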